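\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}

\setlist{topsep=5pt,itemsep=3pt,parsep=0pt}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calC}{\mathcal C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\eps}{\varepsilon}

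\title{Secretary Algorithms Compose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose each of a constant number of downward-closed constraints has a
constant-competitive secretary algorithm and a constant correlation gap.
We show that their intersection has an $O(\log^* n)$-competitive secretary
algorithm. The constraints need not be matroids, and their algorithms are used
as black boxes. The previous general bound was $O(\log n)$. Without the
correlation gap, adding one partition matroid can raise a constant ratio to
nearly $\log n$. For values in $\{0,1\}$, a constant correlation gap alone
gives ratio $O(\log^* n)$.
\end{abstract}

\section{Introduction}

In the secretary problem for a downward-closed family $\calF\subseteq 2^V$, the
$n$ elements of $V$ have fixed, unknown, nonnegative values. They arrive in
uniformly random order, and each must be accepted or rejected on arrival. The
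accepted set must belong to $\calF$. An algorithm is $\alpha$-competitive if,
for all values, it collects at least $1/\alpha$ of the offline optimum in
expectation.

Babaioff, Immorlica, Kempe, and Kleinberg~\cite{BIKK18} showed that some
families force a ratio of $\Omega(\log n/\log\log n)$, and conjectured that
matroids allow a constant. Singla~\cite{Sin26} proved the conjecture with ratio
$4$, and Huang~\cite{Hua26} obtained the optimal ratio $e$; see also the merged
paper~\cite{ABHHMS26}.

Allocation problems usually have several constraints at once. Offline, and
online with known distributions, contention resolution schemes let us treat the
constraints one at a time and then combine the
results~\cite{CVZ14,FSZ21}. For secretary problems, Feldman, Svensson, and
Zenklusen~\cite{FSZ22} gave a way to combine algorithms for matroids. It
relies on greedy to make the separate optima overlap, and it asks more of the
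algorithms than competitiveness, notably order-obliviousness.
Singla~\cite{Sin26} handled $k$ arbitrary matroids, with ratio $O(k^3)$, by
modifying his own algorithm. These results leave a basic question open.
\emph{If we know only that each constraint has a good secretary algorithm, does
their intersection have one?} For general constraints, the available bound has
been the $O(\log n)$ that holds for every downward-closed family~\cite{RS26}.

We answer the question up to an iterated logarithm. The answer depends on the
\emph{correlation gap}, an offline parameter that is constant exactly when the
constraint has a constant-balanced contention resolution scheme. It is at most
$e/(e-1)$ for matroids, and is constant for knapsacks, matchings, and
column-sparse packing constraints of constant sparsity~\cite{CVZ14}.

\begin{theorem}\label{thm:main}
Let $\calF_1,\ldots,\calF_k$ be downward-closed families on $n$ elements.
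Suppose $\calF_j$ has an $\alpha_j$-competitive secretary algorithm and
correlation gap at most $\gamma_j$, and let $C=\prod_{j=1}^k 2\alpha_j\gamma_j$.
Then $\bigcap_j\calF_j$ has an $O(k^6C^8\log^* n)$-competitive secretary
algorithm.
\end{theorem}

Together with~\cite{Sin26}, this gives a relative form of the matroid secretary
theorem. One can add a constant number of arbitrary matroids to \emph{any}
constraint that has constant ratio and constant correlation gap, and the ratio
stays $O(\log^* n)$.

The hypothesis on the correlation gap cannot be dropped. There is a
constant-competitive constraint whose intersection with one partition matroid
has ratio $\Omega(\log n/(\log\log n)^2)$. The exponential dependence on $k$ is
also necessary. Both facts are in Theorem~\ref{thm:lower}.

\medskip
\noindent\textbf{Proof idea.}
Black-box algorithms can disagree for two reasons. They see the same arrival
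order, so their decisions may be negatively correlated. They may also prefer
different near-optimal solutions.

We first study \emph{dense} instances, in which almost all the value lies on a
set that is fractionally covered by a few feasible sets. Here the second problem
disappears, because each algorithm must accept a constant fraction of any
reweighting of the instance. For the first problem, we give each algorithm a
private virtual stream, in which the real arrivals are a small minority among
replayed samples. A noise lemma shows that the probability of accepting an
element then barely depends on the real order. The algorithms behave as if they
were independent.

We then reduce every instance to a dense one (Pool Lemma~\ref{lem:pool}). Each
arrival is admitted to a pool with a probability read off from a regularized
fractional optimum on the sample. Coordinates of size about $1/K$ let us fill
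the pool in a time window of length about $1/K$. During such a window, an
entropy regularizer keeps coordinates down to size $e^{-\sqrt K}$ stable. So
$O(\log^* n)$ scales cover all coordinates, and we pick one at random.

\medskip
\noindent\textbf{Binary values.}
The pool lemma uses no online algorithm for $\calF$. For binary values it
therefore turns an offline guarantee into an online one.

\begin{theorem}\label{thm:binary}
Every downward-closed family with correlation gap at most $\gamma$ has an
$O(\gamma^2\log(2\gamma)\log^* n)$-competitive secretary algorithm for values
in $\{0,1\}$.
\end{theorem}

\noindent\textbf{What remains open.}
We fall short of a constant, and we do not know whether the factor $\log^* n$
is necessary in either theorem. Our algorithms know the constraints and are not
claimed to run in polynomial time. When all constraints are matroids,
Theorem~\ref{thm:main} is weaker than the bound of~\cite{Sin26}; it does not
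narrow the gap to the nearly linear prophet lower bound of~\cite{FPT26}.

\medskip
\noindent\textbf{Other related work.}
Dughmi~\cite{Dug25} showed that matroid secretary is equivalent to random-order
contention resolution for correlated inputs. Our pool plays the role that the
improving elements of a matroid play there. Judging an arrival by a fractional
optimum on the elements seen so far comes from Kesselheim, Radke, T\"onnis, and
V\"ocking~\cite{KRTV13,KRTV14}. That regularization gives stability is a
standard idea in learning theory~\cite{BE02}. Interleaving stored samples with
real arrivals is borrowed from~\cite{Sin26}. For general downward-closed
families, see~\cite{Rub16,RS26,Zha26}.

\section{Dense Instances}\label{sec:dense}

\subsection{Notation and Preliminaries}

All families are downward-closed and contain $\emptyset$. Since $n$ is known,
we may assume that each element $e$ arrives at an independent uniform time
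$t_e\in[0,1]$. For $w\in\mathbb R_{\ge0}^V$ write $w(T)=\sum_{e\in T}w_e$ and
$\OPT_\calF(w)=\max_{I\in\calF}w(I)$. The vector $w\one_T$ agrees with $w$ on
$T$ and is zero elsewhere. We take $\log^* n\ge1$.

Let $\calP(\calF)$ be the convex hull of the indicator vectors of $\calF$. It is
downward-closed in $\mathbb R^V_{\ge0}$. Let $R(x)$ contain each $e$
independently with probability $x_e$. The family $\calF$ has \emph{correlation
gap at most $\gamma$}, for $\gamma\ge1$, if
\[
 \E\big[\OPT_\calF(w\one_{R(x)})\big]\ \ge\ \frac{w\cdot x}{\gamma}
 \qquad\text{for all }x\in\calP(\calF)\text{ and }w\ge0.
\]
Given such a bound $\gamma$, define the \emph{defect} of $w$ as
\[
 D_\calF(w)=\min\big\{w(V\setminus T):\ T\subseteq V,\
 \tfrac1{2\gamma}\one_T\in\calP(\calF)\big\}.
\]
We call $w$ dense, informally, when its defect is a small fraction of $w(V)$.
Two facts are immediate. If $T$ attains the minimum, then
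$\OPT_\calF(w')\ge w'(T)/(2\gamma)$ for every $w'\ge0$. If $w\le w'+w''$ with
$w',w''\ge0$, then $D_\calF(w)\le D_\calF(w')+w''(V)$.

Our main tool is the tensorization of maximal correlation, due to
Witsenhausen~\cite{Wit75}.

\begin{lemma}[Noise lemma]\label{lem:noise}
Let $(X_f,Y_f)$ be finitely many independent pairs, and let $\rho\le1$. Suppose
$\Var\E[h(X_f)\mid Y_f]\le\rho^2\Var h(X_f)$ for every $f$ and every
square-integrable $h$. Then $\Var\E[H(X)\mid Y]\le\rho^2\Var H(X)$ for every
square-integrable $H$.
\end{lemma}
\begin{proof}
The operator $h\mapsto\E[h(X_f)\mid Y_f]$ preserves constants. It maps mean-zero
functions to mean-zero functions, with norm at most $\rho$. Take the Hoeffding
decomposition $H=\sum_JH_J$, where $H_J$ depends only on the coordinates in $J$
and has mean zero in each of them. The functions $\E[H_J\mid Y]$ are
orthogonal, with norms at most $\rho^{|J|}\|H_J\|_2$. Sum their squared norms
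over $J\ne\emptyset$.
\end{proof}

The first consequence explains where dense instances come from.

\begin{lemma}[Thin samples are dense]\label{lem:thin}
Let $\calF$ have correlation gap at most $\gamma$, and let $x\in\calP(\calF)$
and $\xi\in(0,1]$. If $R$ contains each $e$ independently with probability at
most $\xi x_e$, then
$\E[D_\calF(v\one_R)]\le4\gamma\xi\,\E[v(R)]$ for every $v\ge0$.
\end{lemma}
\begin{proof}
By decreasing $x$, assume $\Pr[e\in R]=\xi x_e$. Generate $R$ by keeping each
element of $R^+=R(x)$ with probability $\xi$.

Consider randomized maps $\pi$ with $\pi(T)\subseteq T$ and $\pi(T)\in\calF$.
Their marginal vectors $(\Pr[e\in\pi(R^+)])_e$ form a compact, convex,
downward-closed set. The correlation gap says that no nonnegative $w$ separates
$x/\gamma$ from this set. So some $\pi$ has
$\Pr[e\in\pi(R^+)]\ge x_e/\gamma$ for all $e$.

Put $y_e=\Pr[e\in\pi(R^+)\mid R]$. Then $y\in\calP(\calF)$, so
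$R'=\{e\in R:y_e\ge1/(2\gamma)\}$ satisfies
$\frac1{2\gamma}\one_{R'}\in\calP(\calF)$. Hence
$D_\calF(v\one_R)\le v(R\setminus R')$.

Fix $e$ and condition on $e\in R$. The probability $\Pr[e\in\pi(R^+)\mid R^+]$
lies in $[0,1]$ and has some mean $\mu\ge1/\gamma$, so its variance is at most
$\mu$. For $f\ne e$, the indicators of $f\in R^+$ and $f\in R$ have squared
correlation $\xi(1-x_f)/(1-\xi x_f)\le\xi$, unless the first is constant.
Lemma~\ref{lem:noise} gives $\Var y_e\le\xi\mu$. By Chebyshev's inequality,
$\Pr[y_e<\mu/2]\le4\xi/\mu\le4\gamma\xi$.
\end{proof}

\subsection{Algorithm}

Fix $\calF_j,\alpha_j,\gamma_j,C$ as in Theorem~\ref{thm:main}, and let
$\calA_j$ be the given algorithm for $\calF_j$. Let $w$ be the unknown values.
Set
\[
 \eps=\frac1{4kC},\qquad \eta=\frac{\eps^2}{8k},\qquad
 z=\frac{\eps^3\eta}{8}=\frac{\eps^5}{64k}.
\]
We split the first half of the time into $k$ folds, and accept only at the very
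end. Define
\[
 U_j=\Big\{e:t_e>\frac{j-1}{2k}\Big\},\qquad T_j=U_j\setminus U_{j+1},\qquad
 Z=\{e:t_e>1-z\}.
\]
For $j\le k$, let $\lambda_j=\Pr[e\in U_j]\ge1/2$. Given $e\in U_j$, the element
lies in $T_j$ with probability $a_j=1/(2k\lambda_j)\ge1/(2k)$, and in $Z$ with
probability $b_j=z/\lambda_j\le2z$.

We define values $w=w^0\ge w^1\ge\dots\ge w^k$, with $w^j$ defined on
$U_{j+1}$. A \emph{virtual stream} for $\calA_j$ gives every element of $V$ a
virtual time in $[0,1]$ and declares some elements of $U_j$ \emph{active}.
Algorithm $\calA_j$ receives the elements in order of virtual time. An active
element $f$ has value $w^{j-1}_f$, and all others have value $0$. We use three
such streams.

\begin{enumerate}[leftmargin=*]
\item The \emph{ideal stream} is only for the analysis. Virtual times are
independent and uniform, and each element of $U_j$ is active independently with
probability $\eta$. Let $p_j(e)$ be the probability that $\calA_j$ accepts $e$,
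given that $e$ is active.

\item The \emph{test stream} for $e\in U_{j+1}$ also has independent uniform
virtual times. The active elements are $e$ and a subset of $T_j$ containing each
element independently with probability $\eta/a_j$. Let $\hat p_j(e)$ be the
probability that $\calA_j$ accepts $e$, and set
$w^j_e=w^{j-1}_e\,\hat p_j(e)$. These numbers depend only on $e$, the folds
$T_1,\ldots,T_j$, and their values, so they are known when $e$ arrives.

\item The \emph{live stream} first draws $s$ uniformly from $[0,1-\eps]$. Each
$f\in Z$ is active, with virtual time $s+\eps(t_f-1+z)/z$. Let
\[
 g(u)=\frac1{a_j}\Big(\eta-\frac{b_j}{\eps}\,\one[s\le u\le s+\eps]\Big).
\]
Then $0\le g\le\eta/a_j\le1$. Independently, each $f\in T_j$ is made active at
virtual time $u$ with density $g(u)$, and is inactive with the remaining
probability. All other elements are inactive. Inactive elements get independent
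uniform virtual times.
\end{enumerate}

\begin{algorithm}[h]
\caption{Composition on Dense Instances}\label{alg:dense}
\begin{itemize}[leftmargin=*]
\item Reject everything up to time $1-z$. The elements still missing form $Z$.
\item Draw the random choices of the $k$ live streams, independently for each $j$.
\item When $e\in Z$ arrives:
\begin{enumerate}
\item For each $j$, give $\calA_j$ the elements outside $Z$ that precede $e$ in
its live stream and that it has not yet received. Then give it $e$.
\item Accept $e$ if all of $\calA_1,\ldots,\calA_k$ accept it.
\end{enumerate}
\end{itemize}
\end{algorithm}

Each live stream preserves the real order on $Z$, so the algorithm is online.

\begin{theorem}\label{thm:dense}
Algorithm~\ref{alg:dense} always accepts a set $\ALG\in\bigcap_j\calF_j$, and for
every $w\ge0$,
\[
 \E[w(\ALG)]\ \ge\ z\Big(\frac{w(V)}{2C}-\sum_{j=1}^kD_{\calF_j}(w)\Big).
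\]
\end{theorem}

Let $q_j(e)$ be the probability that $\calA_j$ accepts $e\in Z$ in its live
stream, given all the real arrival times. The proof rests on the following
lemma.

\begin{lemma}[Test and live streams agree]\label{lem:agree}
Condition on $T_1,\ldots,T_{j-1}$, and on the time $t_e$ of an element
$e\in U_{j+1}$. Then $\E[\hat p_j(e)]=p_j(e)$. If $e\in Z$, then also
$\E|q_j(e)-\hat p_j(e)|\le2\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The output is contained in the output of each $\calA_j$, so it is feasible.

Write $D_j=D_{\calF_j}(w)$, and let $T$ attain this defect. Condition on
$T_1,\ldots,T_{j-1}$. Given the active set $B$ of the ideal stream, $\calA_j$
sees fixed values in uniformly random order. It therefore collects at least
$w^{j-1}(T\cap B)/(2\alpha_j\gamma_j)$ in expectation. Averaging over $B$,
dividing by $\eta$, and using $w^{j-1}\le w$, we get
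\begin{equation}\label{eq:ideal}
 \sum_{e\in U_j}w^{j-1}_e\,p_j(e)\ \ge\
 \frac{w^{j-1}(U_j)-D_j}{2\alpha_j\gamma_j}.
\end{equation}
Let $m_j=\sum_{e\in V}\E[w^j_e\mid e\in U_{j+1}]$, so $m_0=w(V)$. The folds
$T_1,\ldots,T_{j-1}$ have the same law given $e\in U_j$ as given
$e\in U_{j+1}$. By Lemma~\ref{lem:agree}, the left side of~\eqref{eq:ideal} thus
has expectation $\lambda_jm_j$. Also $\E[w^{j-1}(U_j)]=\lambda_jm_{j-1}$. Hence
$m_j\ge(m_{j-1}-2D_j)/(2\alpha_j\gamma_j)$, and induction gives
\[
 m_k\ \ge\ \frac{w(V)}{C}-\sum_jD_j.
\]
Given the real times, the $k$ live runs are independent. So $e\in Z$ is accepted
with probability
\[
 \prod_jq_j(e)\ \ge\ \prod_j\hat p_j(e)-\sum_j|q_j(e)-\hat p_j(e)|.
\]
Now $w_e\prod_j\hat p_j(e)=w^k_e$, and this has the same law given $e\in Z$ as
given $e\in U_{k+1}$. By Lemma~\ref{lem:agree},
$\E[w(\ALG)]\ge z\,(m_k-2k\eps\,w(V))$. Finally, $2k\eps=1/(2C)$.
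\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agree}]
The conditioning fixes $U_j$ and $w^{j-1}$, and leaves the times $t_f$ of
$f\in U_j\setminus\{e\}$ independent. For $f\ne e$, let $X_f\in\{0,1\}\times[0,1]$
record whether $f$ is active and its virtual time. For $f\notin U_j$, the
variable $X_f$ is independent of everything else.

\smallskip
\noindent\emph{One coordinate.} Fix $s$ and consider $f\in U_j\setminus\{e\}$ in
the live stream. It is active at virtual time $u$ with total density
$a_jg(u)+(b_j/\eps)\one[s\le u\le s+\eps]=\eta$. Otherwise it is inactive at a
uniform time. So $X_f$ has exactly its law in the ideal stream.

Take a function $h$, shifted so that $\int_0^1h(0,u)\,du=0$, and let
$N=\int_0^1h(1,u)^2\,du$. The quantity $\E[h(X_f)\mid t_f]$ equals $h(X_f)$ if
$f\in Z$, equals $\int g(u)h(1,u)\,du$ if $f\in T_j$, and is zero otherwise.
Therefore
\[
 \Var\E[h(X_f)\mid t_f]\ \le\ \frac{b_j}{\eps}N+a_j\Big(\frac\eta{a_j}\Big)^2N
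 \ =\ \Big(\frac{b_j}{\eps\eta}+\frac{\eta}{a_j}\Big)\eta N
 \ \le\ \frac{\eps^2}{2}\,\eta N.
\]
For an independent copy $X_f'$ we have
$\Var h(X_f)=\frac12\E(h(X_f)-h(X'_f))^2$. Keeping only the event that exactly
one copy is active, and applying Jensen's inequality, gives
$\Var h(X_f)\ge\eta(1-\eta)N\ge\eta N/2$. So the pair $(X_f,t_f)$ satisfies the
hypothesis of Lemma~\ref{lem:noise} with $\rho=\eps$.

In the test stream, $X_f$ again has its ideal law. The same calculation
applies, with $g=\eta/a_j$ and without the term for $Z$.

\smallskip
\noindent\emph{All coordinates.} Let $H(u,X)\in[0,1]$ be the probability, over
its own coins, that $\calA_j$ accepts $e$ when $e$ is active at virtual time $u$
and the other elements are described by $X$. Let $G(u)=\E[H(u,X)]$ under the
ideal law, so that $p_j(e)=\int_0^1G$.

The number $\hat p_j(e)$ is the conditional expectation of $\int_0^1H(u,X)\,du$
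in the test stream, given the real times. Its mean is $p_j(e)$. By
Lemma~\ref{lem:noise} its variance is at most $\eps^2/4$, so
$\E|\hat p_j(e)-p_j(e)|\le\eps/2$.

Now let $e\in Z$, with live virtual time $u_s$. For each fixed $s$, the same
argument shows that the acceptance probability given $s$ and the real times is
within $\eps/2$ of $G(u_s)$ in expectation. As $s$ varies, $u_s$ is uniform on a
subinterval of $[0,1]$ of length $1-\eps$. Hence
$|\E_sG(u_s)-p_j(e)|\le\eps$, and $\E|q_j(e)-p_j(e)|\le3\eps/2$. The triangle
inequality completes the proof.
\end{proof}

\section{General Instances}\label{sec:pool}

Fix any family $\calF$ and unknown values $v$, and write $\OPT=\OPT_\calF(v)$.
We construct, online, a pool of elements that is dense and retains an
$\Omega(1/\log^* n)$ share of the optimum.

\medskip
\noindent\textbf{Scales.}
Let $K_0=1$ and $K_\ell=100\,e^{\sqrt{K_{\ell-1}}}$. Let $L$ be the first index
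with $K_L\ge4n$. The numbers $r_\ell=\sqrt{K_\ell}/2$ satisfy
$r_\ell=5e^{r_{\ell-1}}$, so $L=O(\log^* n)$. Since $e^s\ge1.8s^2$ for
$s\ge0$, we also have $K_\ell\ge180K_{\ell-1}$. Put
\[
 \tau_\ell=1/K_\ell,\qquad\theta_\ell=\tau_\ell/8,\qquad
 \Lambda_\ell=\ln(1+1/\theta_\ell).
\]
Then $\Lambda_\ell\le\ln900+\sqrt{K_{\ell-1}}\le8\sqrt{K_{\ell-1}}$ and
$\sqrt{K_{\ell-1}}\ge10^{\ell-1}$. Consequently,
\begin{equation}\label{eq:sum}
 \sum_{\ell=1}^L2^\ell\Lambda_\ell\,\tau_{\ell-1}\ \le\
 8\sum_{\ell\ge1}2^\ell10^{1-\ell}\ =\ 20.
\end{equation}

\noindent\textbf{Regularized optimum.}
For $s\in[0,1]$, define
\[
 \phi_\ell(s)=\frac1{\Lambda_\ell}\int_0^s\ln\frac{1+\theta_\ell}{u+\theta_\ell}\,du,
 \qquad \phi(s)=s+\sum_{\ell=1}^L2^{-\ell}\phi_\ell(s).
\]
Each $\phi_\ell$ is concave with derivative in $[0,1]$, so $s\le\phi(s)\le2s$.
Let $\Phi(x)=\sum_ev_e\phi(x_e)$. For $S\subseteq V$, let $x(S)$ be the
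lexicographically first maximizer of $\Phi$ among the vectors of $\calP(\calF)$
supported on $S$. It depends only on the values in $S$, and
$v\cdot x(S)\le\OPT$.

\begin{algorithm}[h]
\caption{Pool, with parameter $\kappa\in(0,10^{-3}]$}\label{alg:pool}
\begin{itemize}[leftmargin=*]
\item Draw $\ell$ uniformly from $\{1,\ldots,L\}$, and set
$\delta=\kappa\tau_{\ell-1}$.
\item Let $P=\{e:t_e\le1/2\}$ and $Q=\{e:t_e>1-\delta\}$.
\item When $e\in Q$ arrives, compute $y_e=x_e(P\cup\{e\})$ and draw $c_e$
uniformly from $[0,1]$. Put $e$ in the pool $\Pi$ if
$\tau_\ell<y_e\le\tau_{\ell-1}$ and $c_e\le y_e/\tau_{\ell-1}$.
\end{itemize}
\end{algorithm}

Given $\ell$, the sets $P$ and $Q$, and the numbers $c_e$, the pool is fixed.
The elements of $Q$ still arrive at independent uniform times in
$(1-\delta,1]$.

\begin{lemma}[Pool lemma]\label{lem:pool}
We have $\E[v(\Pi)]\ge\kappa\OPT/(4L)$. Moreover, for every family
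$\calG\supseteq\calF$ with correlation gap at most $\gamma$,
\[
 \E[D_\calG(v\one_\Pi)]\ \le\ 13000\,\gamma\kappa\,\E[v(\Pi)].
\]
\end{lemma}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:pool} for $\calF=\bigcap_j\calF_j$ with
$\kappa=1/(52000\,C^2)$. Reject everything before time $1-\delta$. Give each of
these rejected elements value $0$ and a fresh uniform time in $(1-\delta,1]$, at
which we replay it. On this final interval, rescaled to $[0,1]$, run
Algorithm~\ref{alg:dense} with values $w=v\one_\Pi$. Accept the pool elements
that it accepts.

Given $\ell,P,Q$, and the $c_e$, the values $w$ are fixed and all times are
independent and uniform, so Theorem~\ref{thm:dense} applies. Since
$\sum_j\gamma_j\le C$, Lemma~\ref{lem:pool} gives
$\sum_j\E[D_{\calF_j}(w)]\le\E[v(\Pi)]/(4C)$. Therefore
\[
 \E[v(\ALG)]\ \ge\ \frac{z}{4C}\,\E[v(\Pi)]\ \ge\
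 \frac{z\kappa}{16\,CL}\,\OPT\ =\
 \Omega\Big(\frac{\OPT}{k^6C^8\log^* n}\Big).\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Analysis of the pool.}
Write $\E_\ell$ for expectation given $\ell$. Let $S=P\cup Q$, and define
$y_e=x_e(P\cup\{e\})$ for every $e\in V$. We use two symmetries.
\begin{enumerate}[label=(S\arabic*)]
\item The pair $(y_e,x_e(S))$ has the same law given $e\in Q$ as given
$e\in P$. In both cases it is the same function of the other elements' times.
\item Given $S$, its elements lie in $Q$ independently, each with probability
$\delta/(1/2+\delta)\le2\delta$.
\end{enumerate}
Call $e\in S$ \emph{stable} if
$\frac12\le\frac{x_e(S)+\theta_\ell}{y_e+\theta_\ell}\le2$, and let
\[
 \Err_\ell=\E_\ell\Big[\sum_{e\in P\text{ unstable}}v_e\max\{x_e(S),y_e\}\Big].
\]

\begin{lemma}[Stability]\label{lem:stable}
$\sum_{\ell=1}^L\Err_\ell\le960\,\kappa\OPT$.
\end{lemma}
\begin{proof}
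Let $x=x(S)$ and $x'=x(P)$, so $y_e=x'_e$ for $e\in P$. The vector $x\one_P$ is
feasible for the program on $P$. Hence
\[
 \Phi(x)-\Phi(x')\ \le\ \Phi(x)-\Phi(x\one_P)\ \le\ 2\sum_{e\in Q}v_ex_e.
\]
The vector $x'$ is feasible for the program on $S$, so
$\nabla\Phi(x)\cdot(x'-x)\le0$. Every summand of $\phi$ is concave, so keeping
only the contribution of $\phi_\ell$ gives
\[
 \Phi(x)-\Phi(x')\ \ge\ 2^{-\ell}\sum_{e\in P}v_e
 \big(\phi_\ell(x_e)+\phi_\ell'(x_e)(x'_e-x_e)-\phi_\ell(x'_e)\big).
\]
With $a=x'_e+\theta_\ell$ and $b=x_e+\theta_\ell$, the bracket equals
$(a\ln(a/b)-a+b)/\Lambda_\ell$. Since $\ln(a/b)\ge2(1-\sqrt{b/a})$, it is at
least $(\sqrt a-\sqrt b)^2/\Lambda_\ell$. For unstable $e$,
\[
 (\sqrt a-\sqrt b)^2\ \ge\ (1-2^{-1/2})^2\max\{a,b\}\ \ge\ \max\{x_e,x'_e\}/12.
\]
By (S2), $\E_\ell[\sum_{e\in Q}v_ex_e]\le2\delta\OPT$. Thus
$\Err_\ell\le48\kappa\,2^\ell\Lambda_\ell\tau_{\ell-1}\OPT$, and
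\eqref{eq:sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
\emph{Value.} The variable $y_e$ is independent of $t_e$ and of $\ell$. Since
$\delta/\tau_{\ell-1}=\kappa$,
\[
 \E_\ell[v(\Pi)]=\kappa\sum_ev_e\,
 \E\big[y_e\one[\tau_\ell<y_e\le\tau_{\ell-1}]\big].
\]
If $O$ is an optimal feasible set, then
\[
 \sum_ev_e\E[y_e]\ =\ 2\,\E[v\cdot x(P)]\ \ge\ \E[\Phi(x(P))]\ \ge\
 \E[v(O\cap P)]\ =\ \OPT/2.
\]
An element with $y_e>0$ is feasible on its own, so it has $v_e\le\OPT$. The
terms with $y_e\le\tau_L$ therefore contribute at most $n\tau_L\OPT\le\OPT/4$.
It follows that
\begin{equation}\label{eq:value}
 \sum_{\ell=1}^L\E_\ell[v(\Pi)]\ \ge\ \kappa\OPT/4,
\end{equation}
which is the first claim.

\smallskip
\noindent\emph{Unstable elements.} Let $\Pi'$ be the set of unstable elements of
$\Pi$. By (S1) and $\Pr[e\in P]=1/2$,
\begin{equation}\label{eq:unstable}
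 \E_\ell[v(\Pi')]\ \le\ \kappa\sum_ev_e\,
 \E_\ell\big[y_e\one[e\text{ unstable}]\,\big|\,e\in Q\big]\ \le\
 2\kappa\Err_\ell.
\end{equation}

\noindent\emph{Stable elements.} A stable $e\in\Pi$ has $y_e>8\theta_\ell$, and
hence $y_e/3\le x_e(S)\le3y_e$. So it belongs to
\[
 R=\big\{e\in Q:\ x_e(S)\in J_\ell\ \text{ and }\
 c_e\le3x_e(S)/\tau_{\ell-1}\big\},
 \qquad\text{where }J_\ell=[\tau_\ell/3,\ 3\tau_{\ell-1}].
\]
Condition on $\ell$ and $S$. This fixes $x(S)\in\calP(\calF)\subseteq\calP(\calG)$.
By (S2), the elements lie in $R$ independently, with probabilities at most
$6\kappa\,x_e(S)$. Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:thin}
 \E_\ell[D_\calG(v\one_R)]\ \le\ 24\gamma\kappa\,\E_\ell[v(R)].
\end{equation}
We must bound $\sum_\ell\E_\ell[v(R)]$ without losing a factor $L$. By (S1),
\[
 \E_\ell[v(R)]\ \le\ 6\kappa\,
 \E_\ell\Big[\sum_{e\in P}v_e\,x_e(S)\one[x_e(S)\in J_\ell]\Big].
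\]
The unstable elements contribute at most $\Err_\ell$ to the last expectation. If
$e\in P$ is stable and $x_e(S)\in J_\ell$, then $\theta_\ell\le3x_e(S)/8$, so
$x_e(S)/4\le y_e\le3x_e(S)$. In particular,
$y_e\in[\tau_\ell/12,\ 9\tau_{\ell-1}]$. Since $K_\ell\ge180K_{\ell-1}$, every
number lies in at most two of these intervals. As $y_e=x_e(P)$ does not depend
on $\ell$, Lemma~\ref{lem:stable} gives
\[
 \sum_\ell\E_\ell[v(R)]\ \le\
 6\kappa\big(8\,\E[v\cdot x(P)]+960\kappa\OPT\big)\ \le\ 54\kappa\OPT.
\]

\noindent\emph{Conclusion.} We have
$D_\calG(v\one_\Pi)\le D_\calG(v\one_R)+v(\Pi')$. By \eqref{eq:unstable},
\eqref{eq:thin}, and Lemma~\ref{lem:stable},
\[
 \sum_\ell\E_\ell[D_\calG(v\one_\Pi)]\ \le\ (1296\gamma+1920)\,\kappa^2\OPT
 \ \le\ 3216\,\gamma\kappa^2\OPT.
\]
Comparing with \eqref{eq:value} proves the second claim.
\end{proof}

\section{Looking Back}\label{sec:back}

The obvious way to combine two algorithms is to run both and accept what both
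accept. This can fail even when every set is feasible. One algorithm may accept
the first half of the stream and the other the second half. The random shift $s$
in the live stream repairs this example. It does not repair an algorithm that
accepts an element when its predecessor has a smaller label, paired with one
that accepts when the label is larger. For that we need the replayed samples
between the real arrivals. Finally, the algorithms may favor different elements
under every order. The reweighting by $\hat p_j$ directs each algorithm to the
elements that the earlier ones accept, and density ensures that it can follow.

The factor $\log^* n$ enters in one place. The part of the pool at scale $\ell$
is compared with the optimum $x(P\cup Q)$ for its own window $Q$. Different
scales are compared with different optima. We cannot show that their union is
dense, so we keep only one.

The other two limitations of Theorem~\ref{thm:main} are inherent.

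\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For infinitely many $n$, there are a family $\calF$ with an
$O(1)$-competitive secretary algorithm and a partition matroid $\calM$ such that
every algorithm for $\calF\cap\calM$ has ratio $\Omega(\log n/(\log\log n)^2)$.
\item For every $k$, there are $k$ families with $\alpha_j,\gamma_j\le2$ and a
partition matroid, on a ground set with $\log^* n=O(\log^* k)$, such that every
algorithm for their intersection has ratio $\Omega(2^k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be a grid with $q$ rows and $q^q$ columns. Let $\calC$ consist of the
sets contained in one column, and let $\calM$ allow at most one element per row.
Note that $\calC\subseteq\calM$.

We use the hard instance of~\cite{BIKK18,KW12}. Give each element value $1$ with
probability $1/q$, independently, and value $0$ otherwise. With probability at
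least $1-1/e$, some column is all ones. Now suppose that every feasible set lies
in $\calC$ or has size at most $t$. We may assume that an online algorithm
accepts only ones. After its first acceptance, at most one further $1$ arrives
in the same column in expectation. So it collects at most $t+2$ in expectation.
If all of $\calC$ is feasible, its ratio is therefore $\Omega(q/(t+2))$.

\smallskip
\noindent\emph{Part (b).} Let $q=2^k$ and index the rows by $\{0,1\}^k$. Let
$\calF_j$ consist of $\calC$ and all sets whose elements agree in the $j$-th bit
of their row. Choosing a random bit and keeping the elements that match it shows
$\alpha_j,\gamma_j\le2$. A set in $\bigcap_j\calF_j$ lies in one column or in one
row. Hence $\calM\cap\bigcap_j\calF_j=\calC$, and we may take $t=0$.

\smallskip
\noindent\emph{Part (a).} Let $q\ge6$ and $t=\lceil4\ln q\rceil$. Call the rows
and columns \emph{lines}. Let $\calF$ consist of the subsets of lines and all
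sets of size at most $t$. Every set of $\calF\cap\calM$ lies in $\calC$ or has
size at most $t$. As $n=q^{q+1}$, the lower bound $\Omega(q/\log q)$ is the one
claimed.

It remains to give an algorithm for $\calF$. Run one of three rules, chosen
uniformly:
\begin{enumerate}[label=(\roman*)]
\item accept all of a uniformly random row;
\item run a constant-competitive algorithm for the uniform matroid of rank $t$;
\item find the line of largest value in the first half of the time, and accept
its later elements.
\end{enumerate}
Normalize $\OPT=1$. Rule (i) succeeds if $v(V)\ge q$, and rule (ii) succeeds if
the $t$ largest values sum to at least $1/100$. Suppose neither holds. Then some
line has value $1$, and all values outside the top $t$ are at most $1/(100t)$.

Call a line heavy if its value is at least $1/4$. Each element lies in two
lines, so at most $8q$ lines are heavy. Apply Hoeffding's inequality to the
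elements of a heavy line outside the top $t$, with deviation $1/16$. It shows
that the first-half value of the line is within $1/12$ of half its total, except
with probability $2e^{-200t/256}\le2q^{-3}$. With probability at least $1/2$
this holds for all heavy lines. In that case the chosen line has first-half
value at least $5/12$, so it is heavy. Its second-half value is then at least
$5/12-2/12=1/4$.
\end{proof}

\section{Binary Values}\label{sec:binary}

For binary values, dense instances need no black box. The next lemma refines the
$O(\log n)$ bound of Rubinstein~\cite{Rub16} for this case.

\begin{lemma}\label{lem:binary}
Suppose an unknown set of $N$ elements arrives at independent uniform times, and
its largest feasible subset has size $m\ge1$. There is an online algorithm that,
without knowing $N$ or $m$, accepts at least $m/(400\ln(eN/m))$ elements in
expectation.
\end{lemma}

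\begin{proof}
Let $u=\ln(eN/m)\ge1$ and $d=m/(100u)$. We run one of two rules with probability
$1/2$ each. The first accepts the first element that is feasible on its own,
which suffices if $d\le1$. So assume $d>1$, and hence $m>100$.

For feasible $A\subseteq S$, let $B(S,A)$ be a largest feasible set with
$A\subseteq B(S,A)\subseteq S$, with ties broken by a fixed rule. The second rule
rejects everything up to time $1/2$. Afterwards it accepts $e$ exactly when
$e\in B(S,A)$, where $S$ is the set of arrivals including $e$, and $A$ is the
set accepted so far. The accepted set stays feasible, and $|B(S,A)|$ never
decreases. At time $1/2$ this size is at least $m/4$, except with probability
$e^{-m/8}$.

Fix a feasible $A^\star$ with $|A^\star|\le d$, and put
$W(S)=B(S,A^\star\cap S)\setminus A^\star$. Consider the event that the size at
time $1/2$ is at least $m/4$ and the final output is $A^\star$. On this event,
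every arrival $e$ after time $1/2$ satisfies
\[
 |W(S)|\ge m/4-d\ge m/5\qquad\text{and}\qquad e\notin W(S).
\]
Indeed, if $e\notin A^\star$, then $e$ was rejected while the accepted set was
$A^\star\cap S$.

Condition on the number $h$ of arrivals after time $1/2$, and reveal the order
backward. At each step $e$ is uniform in $S$, and $W(S)$ is already determined.
So the event has probability at most
\[
 \E\Big[\Big(1-\frac m{5N}\Big)^{h}\Big]=\Big(1-\frac m{10N}\Big)^N\le e^{-m/10}.
\]
The number of choices of $A^\star$ is at most
$(eN/d)^d=\exp(d(u+\ln(100u)))\le e^{0.057m}$. Thus the output has at most $d$
elements with probability at most $e^{-0.043m}+e^{-m/8}<1/2$. The mixture of the
two rules accepts at least $d/4$ elements in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Run Algorithm~\ref{alg:pool} with $\kappa=1/(26000\gamma)$, and apply
Lemma~\ref{lem:binary} to the pool elements of value $1$. Their number is
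$N=v(\Pi)$, and their largest feasible subset has size
$m\ge(N-D_\calF(v\one_\Pi))/(2\gamma)$. Lemma~\ref{lem:pool} gives
$\E[m]\ge\E[N]/(4\gamma)$.

If $N\le8\gamma m$, then $\ln(eN/m)\le\ln(8e\gamma)$. Otherwise
$m-N/(8\gamma)<0$. In both cases, the expected number of acceptances given the
pool is at least $(m-N/(8\gamma))/(400\ln(8e\gamma))$. Therefore
\[
 \E[v(\ALG)]\ \ge\ \frac{\E[N]}{3200\,\gamma\ln(8e\gamma)}\ =\
 \Omega\Big(\frac{\OPT}{\gamma^2\log(2\gamma)\log^* n}\Big).\qedhere
\]
\end{proof}

\end{document}
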